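\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{main}{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{question}{Question}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\cd}{cd}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{Dimension of the Torelli group for a nonorientable surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\I(N_g)$ be the Torelli group of the closed nonorientable surface of genus $g\geq 4$. Using a complex of multicurves labelled by homology classes, we prove that $\I(N_g)$ has cohomological dimension $\lfloor 3g/2\rfloor-4$, and that $H_k(\I(N_g),\Z)$ has infinite rank in every degree from $g-3$ up to this dimension. In particular, $\I(N_5)$ is not finitely presented.
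\end{abstract}

\maketitle

\section{Introduction}

Let $N_g$ be the connected sum of $g$ projective planes, and let $\Mod(N_g)$ be its group of isotopy classes of homeomorphisms. This group acts on $H_1(N_g,\Z)$, and it induces exactly the automorphisms that preserve the mod 2 intersection pairing \cite{mp,gp}. The kernel of the action is the \emph{Torelli group} $\I(N_g)$:
\[ 1\to \I(N_g)\to \Mod(N_g)\to \Aut(H_1(N_g,\Z)). \]

\begin{main}
For $g\geq 4$, we have:
\begin{enumerate}
\item $\I(N_g)$ has cohomological dimension $\lfloor 3g/2\rfloor-4$.
\item $H_k(\I(N_g),\Z)$ has infinite rank whenever $g-3\leq k\leq \lfloor 3g/2\rfloor-4$.
\end{enumerate}
\end{main}

Ivanov showed that $\Mod(N_g)$ has virtual cohomological dimension $2g-5$ \cite{iv}. As far as we know, this was the best available upper bound for the dimension of $\I(N_g)$, and no group $H_k(\I(N_g),\Z)$ with $k\geq 2$ was known to be infinitely generated.

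By the second part of the theorem, no Eilenberg--MacLane space for $\I(N_g)$ has finite $(g-3)$-skeleton. Taking $g=5$, we see that $\I(N_5)$ is not finitely presented.

\p{Historical background.} Write $S_h$ for the closed orientable surface of genus $h$. Mess proved that $\I(S_2)$ is free of infinite rank \cite{mess}. Bestvina--Bux--Margalit computed the dimension of the Torelli subgroup of $\Out(F_n)$ \cite{bbm1}, and then that of $\I(S_h)$, which is $3h-5$ \cite{bbm2}. In both cases the top homology is infinitely generated. Brendle--Childers--Margalit did the same for the hyperelliptic Torelli group \cite{bcm}.

Gaifullin showed that $H_k(\I(S_h),\Z)$ has infinite rank for $2h-3\leq k\leq 3h-6$ \cite{ga1}. He recently proved that it is finitely generated for $k\leq h-2$ \cite{ga2}, and for $(h,k)=(3,2)$ \cite{ga3}.

Much less has been written about the nonorientable case. Hirose--Kobayashi found a normal generating set for $\I(N_g)$ \cite{hk}, and Kobayashi extended this to surfaces with boundary \cite{ko}.

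\p{Sources of the argument.} Our plan comes from \cite{bbm1}. Modulo the Torelli group, cells are graphs labelled by homology classes. A small ``toy model'', in which parts of the graph slide around, supplies explicit cycles. Such a cycle cannot bound if it has the largest possible dimension near one of its cells, and the labels tell its translates apart.

In place of Outer space we use a nonorientable version of the complex of cycles of \cite{bbm2}. As in that paper, the dimension bound comes from cell stabilizers rather than from descending links. The use of the star of a cell to detect classes below the top degree follows \cite{ga1}, and the use of disk-pushing to raise the degree goes back to Mess \cite{mess2}.

\p{Orientable vs.\ nonorientable.} Two features are particular to $N_g$. First, a two-sided curve has two labels, one in cohomology and one in homology, and the second can vanish for a nonseparating curve. This happens only in even genus, and it accounts for the dependence of the answer on the parity of $g$.

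Second, a crosscap can slide around a separating curve without changing homology. Our toy model is a Klein bottle carrying $g-2$ sliding crosscaps. It gives tori of dimension $g-3$ made of top-dimensional cells of the complex of cycles. Our argument says nothing about lower degrees, which leaves the following.

\begin{question}
Is $H_k(\I(N_g),\Z)$ finitely generated for all $k\leq g-4$?
\end{question}

\p{Conventions.} From now on $N=N_g$ with $g\geq 3$, and $\I=\I(N)$. Homology has rational coefficients unless others are shown. For a closed surface $F$, let $\J(F)$ be the group of mapping classes acting trivially on $H_*(F)$. Thus $\J(S_h)=\I(S_h)$, while $\J=\J(N)$ contains $\I$ with finite index. We write $S_h^1$ for $S_h$ with an open disk removed.

\section{A contractible complex}

We first describe the labels carried by curves in $N$. Then we build the complex on which $\J$ acts.

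\subsection{Curves and labels}

By a \emph{curve} we mean the isotopy class of a two-sided nonseparating simple closed curve. A \emph{multicurve} is a nonempty set $M$ of distinct, disjoint curves. Its \emph{pieces} are the compact surfaces obtained by cutting $N$ along $M$. Each piece has negative Euler characteristic and at least two boundary circles. The dual graph $\Gamma_M$ has a vertex for each piece and an edge for each curve, and $H^1(\Gamma_M)$ injects into $H^1(N)$.

A co-orientation of a curve $a$ gives a nonzero class $a^*\in H^1(N,\Z)$. An orientation gives a class $[a]\in H_1(N)$. The \emph{label} of $a$ is the pair $(\pm a^*,\pm[a])$; it is preserved by $\J$. We call $a$ \emph{characteristic} if $[a]=0$. Two distinct disjoint curves are \emph{twins} if they have the same label.

\begin{lem}\label{labels}
Let $a$ and $b$ be distinct disjoint curves.
\begin{enumerate}
\item $a$ is characteristic if and only if its complement is orientable.
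\item $a$ and $b$ are twins if and only if they cobound an orientable subsurface.
\item If $a$ and $b$ are both characteristic, then they are twins.
\end{enumerate}
\end{lem}

\begin{proof}
Since $H_2(N)=0$, the kernel of $H_1(M)\to H_1(N)$ is $H_2(N,M)$ for any multicurve $M$. This space has one basis element for each orientable piece, which gives (1).

From the dual graph, $a^*=\pm b^*$ exactly when $a\cup b$ separates. In that case an orientable piece gives the relation $[a]=\pm[b]$, and such a relation requires an orientable piece. This is (2).

If $[a]=[b]=0$, then $a\cup b$ has two orientable pieces, and (3) follows.
\end{proof}

\subsection{The complex of cycles}

Fix a nonzero class $x\in H^1(N,\Z)$. Let $\PP$ be the poset of multicurves $M$ for which $x$ lies in the span of $\{a^*:a\in M\}$. The next proof combines the circle-valued functions of \cite{hm} with the level set method of \cite{iv}.

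\begin{lem}\label{poset}
The poset $\PP$ is contractible.
\end{lem}

\begin{proof}
If $f:N\to\R/\Z$ is smooth and represents $x$, then the nonseparating components of a regular level set give an element of $\PP$. In particular $\PP$ is nonempty. Let $K$ be a finite subposet. We show that $|K|\to|\PP|$ is null-homotopic.

Realize the curves occurring in $K$ by hyperbolic geodesics, and give them collars so thin that disjoint geodesics have disjoint collars. For each $M\in K$, represent $x$ by a closed 1-form that is supported in the collars of $M$ and, on each collar, is pulled back from the transverse interval. Let $\Delta$ be the full simplex on the set $K$, so that $|K|\subset\Delta$. Taking convex combinations of the forms and integrating from a basepoint, we obtain maps $f_s:N\to\R/\Z$ for $s\in\Delta$.

By Sard's theorem and compactness, we can subdivide $\Delta$ and assign distinct values $t_u\in\R/\Z$ to the new vertices $u$, so that $t_u$ is a regular value of $f_s$ for all $s$ in the closed star of $u$. Let $\tau$ be a simplex of the subdivision. The union of the sets $f_s^{-1}(t_u)$ over the vertices $u$ of $\tau$ is an embedded 1-manifold, whose isotopy class does not depend on $s\in\tau$. Its nonseparating components define $M(\tau)\in\PP$. The assignment $\tau\mapsto M(\tau)$ preserves order, so it gives a map $\Delta\to|\PP|$.

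For $\tau\subset|K|$, let $M^+(\tau)$ be the largest vertex of the smallest simplex of $|K|$ containing $\tau$. When $s\in\tau$, every regular level circle of $f_s$ is parallel to a curve of $M^+(\tau)$. Hence $M(\tau)\subset M^+(\tau)$. So on $|K|$ our map is homotopic to the one given by $M^+$, which is homotopic to the inclusion.
\end{proof}

For $M\in\PP$, choose co-orientations and consider the affine space
\[ W_M=\Big\{w\in\R^M:\sum_{a\in M} w_a\,a^*=x\Big\}. \]
Reversing a co-orientation changes the sign of the corresponding weight. The space $W_M$ is a coset of the coboundaries of $\Gamma_M$, so its dimension is one less than the number of pieces of $M$.

The equations $w_a=0$ cut $W_M$ into convex faces. Let $\B_M$ be the union of the bounded faces. It is the bounded complex of an essential affine hyperplane arrangement, and so it is contractible \cite[Theorem 4.5.7]{om}. If $M\subset M'$, then $\B_M$ is a subcomplex of $\B_{M'}$. The \emph{complex of cycles} is
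\[ \B=\bigcup_{M\in\PP}\B_M. \]
The stabilizer of $x$ in $\Mod(N)$, which contains $\J$, acts on $\B$. The \emph{support} $M_\sigma$ of a cell $\sigma$ is the set of curves with nonzero weight in its interior. Thus
\[ \dim\sigma=\#\{\text{pieces of }M_\sigma\}-1. \]

\begin{prop}
The complex $\B$ is contractible.
\end{prop}

\begin{proof}
The support defines a poset map from the cells of $\B$ to $\PP$. The cells with support contained in $M$ form the contractible complex $\B_M$. Apply Quillen's fiber lemma \cite{qu} and Lemma~\ref{poset}.
\end{proof}

A \emph{chain} is a co-oriented multicurve in which every curve satisfies $a^*=x$. Its dual graph is a directed cycle. The nonnegative weights with sum 1 on a chain form a simplex, which is a cell of $\B$.

\section{Cohomological dimension}

We now bound the dimensions of cell stabilizers. The bound is expressed by a number that we call the excess of a multicurve. Bounding the excess on all of $\B$ gives the upper bound in the first part of the main theorem. Bounding it near a single cell is the key to the second part.

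\subsection{Multitwists}

Let $S_{g-1}\to N$ be the orientation cover, with deck transformation $\iota$. Taking orientation preserving lifts embeds $\Mod(N)$ in $\Mod(S_{g-1})$ \cite{bc}. The two eigenspaces of $\iota$ on $H_1(S_{g-1})$ are dual under the intersection form, and the invariant one is $H_1(N)$. Therefore $\J$ embeds in $\I(S_{g-1})$. In particular it is torsion free. By Serre's theorem \cite[Chapter VIII]{br}, the dimension of a subgroup of $\J$ does not change on passing to finite index.

For a multicurve $M$, set
\[ t(M)=\#M-\#\{\text{labels of noncharacteristic curves of }M\}. \]

\begin{lem}\label{twists}
The multitwists about $M$ that lie in $\J$ form a group of rank at most $t(M)$.
\end{lem}

\begin{proof}
We use Vautaw's theorem \cite{va}: a multitwist about distinct disjoint nonseparating curves in a closed orientable surface lies in the Torelli group only if, for each homology class up to sign, the exponents of the curves in that class sum to zero.

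An oriented curve $a\in M$ has two lifts $\tilde a$ and $\iota\tilde a$, and $T_a^k$ lifts to $T_{\tilde a}^kT_{\iota\tilde a}^{-k}$. The class $[\tilde a]+[\iota\tilde a]$ is the transfer of $[a]$. The class $[\tilde a]-[\iota\tilde a]$ is, up to sign, dual to the pullback of $a^*$, and so it is nonzero.

It follows that $\tilde a$ is nonseparating, that $\pm[\tilde a]$ determines the label of $a$, and that $[\iota\tilde a]\neq\pm[\tilde a]$ unless $a$ is characteristic. So each noncharacteristic label imposes a nontrivial linear equation involving only the exponents of the curves with that label.
\end{proof}

\subsection{The excess}

For a piece $F$, let $\hat F$ be the closed surface obtained by capping its boundary circles, and put
\[ e(F)=\begin{cases}\lfloor c/2\rfloor&\text{if }\hat F\cong N_c,\\ \max(h-1,0)&\text{if }\hat F\cong S_h.\end{cases} \]
The \emph{excess} of $M$ is
\[ \ep(M)=t(M)+\sum_F e(F), \]
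where the sum is over the pieces of $M$.

A \emph{sleeve} of $M$ is an orientable subsurface $R$ bounded by two distinct curves $a,a'\in M$. Its genus $h$ is at least 1, and its complement is connected. Removing the $h$ handles from $R$ turns it into an annulus and turns $N$ into $N_{g-2h}$, where $g-2h\geq 3$. Discard the curves in the interior of $R$ and identify $a$ with $a'$. We say that the resulting multicurve in $N_{g-2h}$ is obtained by \emph{deleting} $R$.

\begin{lem}\label{delete}
If $M'$ is obtained from $M$ by deleting a sleeve $R$ of genus $h$, then $\ep(M)\leq\ep(M')+h$.
\end{lem}

\begin{proof}
We can delete $R$ in stages, starting with a smallest sleeve that it contains. So we may assume that $R$ contains no other sleeve.

Let $b\in M$ lie in the interior of $R$. If $b$ separated $R$, it would separate $a$ from $a'$ and give a smaller sleeve. So $R-b$ is connected. An orientation of $N-b$ would then extend across $b$, and hence $b$ is not characteristic.

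Suppose that $b$ has a twin $b'\in M$. Since $b\cup b'$ separates $N$ and $R-b$ is connected, $b'$ also lies in the interior of $R$. The side of $b\cup b'$ that does not contain $N-R$ is then a smaller sleeve. So $b$ has no twin, and the interior curves of $R$ contribute nothing to $t(M)$.

Removing handles does not affect the orientability of any subsurface. By Lemma~\ref{labels}, it does not change which of the remaining curves are twins or characteristic. The twins $a$ and $a'$ are merged, so $t(M)=t(M')+1$.

Finally, the pieces in $R$ are orientable and have total genus at most $h$. Their values of $e$ therefore sum to at most $h-1$.
\end{proof}

\begin{lem}\label{excess}
Every multicurve $M$ in $N_g$ satisfies $\ep(M)\leq\lfloor g/2\rfloor-1$.
\end{lem}

\begin{proof}
If $M$ has a sleeve, use Lemma~\ref{delete} and induction on $g$. Otherwise $M$ has no twins. By Lemma~\ref{labels}, either $t(M)=0$, or $t(M)=1$ and all pieces are orientable.

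Let $r\geq 1$ be the first Betti number of $\Gamma_M$. Counting Euler characteristics gives $\sum_F(2-\chi(\hat F))=g-2r$, and so $\sum_Fe(F)\leq\lfloor g/2\rfloor-r$. This suffices unless $t(M)=r=1$. In that case the pieces are orientable with total genus $g/2-1>0$, and so $\sum_Fe(F)\leq g/2-2$.
\end{proof}

\subsection{The induction}

\begin{thm}\label{dim}
Let $g\geq 3$. For every cell $\sigma$ of $\B$,
\[ \dim\sigma+\cd\J_\sigma\leq g-3+\ep(M_\sigma). \]
Consequently $\cd\I=\cd\J\leq\lfloor 3g/2\rfloor-4$.
\end{thm}

\begin{proof}
Since $\B$ is contractible, $\cd\J$ is at most the supremum of $\dim\sigma+\cd\J_\sigma$ \cite[Section VIII.2]{br}. So the second statement follows from the first and Lemma~\ref{excess}. We prove the first, assuming the second in all genera $c$ with $3\leq c<g$.

Let $F$ be a piece of $M=M_\sigma$, with $p\geq 2$ boundary circles, which we regard as punctures. Let $P(F)$ be the group of mapping classes that fix each puncture and map into $\J(\hat F)$. We claim that $P(F)$ has a finite index subgroup of dimension at most
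\[ -\chi(F)-1+e(F). \]

By the Birman exact sequence, puncturing a surface of negative Euler characteristic raises the dimension by at most 2 if the surface is closed, and by at most 1 otherwise. The mapping class groups of the thrice-punctured sphere and the twice-punctured projective plane are finite, and that of the once-punctured Klein bottle is virtually cyclic (see \cite{kor,iv}). The Torelli group of the once-punctured torus is trivial. Together with $\cd\I(S_h)=3h-5$ \cite{bbm2} and the inductive hypothesis, this gives the following bounds:
\[
\begin{array}{c|c|c|c|c|c}
S_0&S_1&S_h\ (h\geq2)&N_1&N_2&N_c\ (c\geq 3)\\ \hline
p-3&p-1&3h+p-4&p-2&p&\lfloor 3c/2\rfloor+p-3
\end{array}
\]
The inductive hypothesis applies because $c\leq g-2$. Each entry equals $-\chi(F)-1+e(F)$, which proves the claim.

Now pass to the finite index subgroup of $\J_\sigma$ preserving every curve of $M$, along with its orientation and co-orientation. This subgroup acts trivially on each $H_2(\hat F)$. It also acts trivially on $H_1(\hat F)$, since this space embeds in $H_1(F,\partial F)$ and lies in the image of the equivariant map $H_1(N)\to H_1(F,\partial F)$.

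Cutting along $M$ therefore maps the subgroup to $\prod_FP(F)$. The kernel consists of multitwists about $M$. If there are $V$ pieces, Lemma~\ref{twists} gives
\[ \dim\sigma+\cd\J_\sigma\leq (V-1)+t(M)+\sum_F\big(-\chi(F)-1+e(F)\big)=g-3+\ep(M).\qedhere \]
\end{proof}

\section{The toy model and infinite generation of homology}

In this section $g\geq 4$. We show that $H_{g-3+j}(\I)$ is infinite dimensional for $0\leq j\leq\lfloor g/2\rfloor-1$. This is the second part of the main theorem. Together with Theorem~\ref{dim}, it also gives the first.

We view $N$ as a Klein bottle with $j$ handles and
\[ m=g-2-2j \]
crosscaps attached, and we set
\[ k=g-3+j=m+3j-1. \]
After two lemmas on detecting homology classes, we treat the case $m=0$. The toy model handles all other cases.

\subsection{Stars of cells}

For a cell $\sigma$ of $\B$, let $U_\sigma$ be the union of the open cells whose closures contain an $\I$-translate of $\sigma$. Its complement is an invariant subcomplex. Since $\B$ is contractible, equivariant homology gives a map
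\[ \pi_\sigma:H_k(\I)=H^\I_k(\B)\to H_k^\I(\B,\B-U_\sigma). \]

\begin{lem}\label{star}
Let $\sigma$ be a $p$-cell that is fixed pointwise by $\I_\sigma$. Suppose that $\ep(M_\tau)\leq j$ for every cell $\tau$ containing $\sigma$. Then the natural map
\[ H_{k-p}(\I_\sigma)\to H_k^\I(\B,\B-U_\sigma) \]
is injective.
\end{lem}

\begin{proof}
Consider the equivariant spectral sequence of the pair \cite[Section VII.7]{br}. Its $E^1$ page is the sum of the homology groups of the stabilizers of the cells in $U_\sigma$, taken over orbits and with orientation coefficients. The columns to the left of $p$ vanish, and $E^1_{p,k-p}=H_{k-p}(\I_\sigma)$. By Theorem~\ref{dim}, all terms of total degree greater than $k$ vanish. So no nonzero differential enters or leaves $E_{p,k-p}$, and this term is the first step of the filtration of the limit.
\end{proof}

\subsection{Chains with one orientable piece}

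We need the following facts about orientable surfaces. For $j\geq 2$ they are proven in \cite[Section 8]{bbm2}; they are stated in this form in \cite[Section 2.2]{ga1}. For $j=1$ they follow from Mess's theorem that $H_1(\I(S_2))$ has a basis of separating twists, one for each symplectic splitting of $H_1(S_2,\Z)$ \cite{mess}.

\begin{thm}\label{orientable}
For $j\geq1$, the groups $\I(S_j^1)$ and $\I(S_{j+1})$ have cohomological dimension $3j-2$. An inclusion $S_j^1\subset S_{j+1}$ induces an injection
\[ H_{3j-2}(\I(S_j^1))\to H_{3j-2}(\I(S_{j+1})). \]
The source is nonzero, and it is infinite dimensional if $j\geq 2$.
\end{thm}

Suppose $j\geq1$. Let $\sigma$ be the simplex of a chain with one orientable piece $R$, of genus $j$, and $m$ other pieces, each a projective plane with two holes. Then $t(M_\sigma)=1$.

If $m\geq1$, let $\beta=T_aT_{a'}^{-1}$, where $\partial R=a\cup a'$ and the twists are defined using an orientation of $R$. If $m=0$, the chain is a single characteristic curve $a$, and we let $\beta=T_a^2$. In both cases $\beta\in\I$.

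\begin{lem}\label{bead}
The group $\I_\sigma$ fixes $\sigma$ pointwise. For any subsurface $S_j^1\subset R$, the map
\[ H_{3j-1}(\langle\beta\rangle\times\I(S_j^1))\to H_{3j-1}(\I_\sigma) \]
is injective. Moreover, $H_{3j-1}(\I_\sigma)$ is infinite dimensional.
\end{lem}

\begin{proof}
An element $f\in\I_\sigma$ preserves $R$ and the cyclic order, so it preserves every curve of the chain. The map $H_1(N)\to H_1(R,\partial R)$ is onto, and so $f$ acts trivially on $H_1(R,\partial R)$. Since $j\geq1$, it preserves the orientation of $R$. By duality it acts trivially on $H_1(R)$. It also commutes with $\beta$.

Glue the two boundary circles of $R$ to form $S_{j+1}$, and call the resulting circle $v$. The restriction of $f$ gives a mapping class of $S_{j+1}$, well defined up to powers of $T_v$. This class acts trivially on $v^\perp$, so exactly one choice lies in the Torelli group. We obtain a homomorphism
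\[ \psi:\I_\sigma\to\I(S_{j+1}) \]
which restricts to the usual inclusion on $\I(S_j^1)$.

The other pieces have finite mapping class groups when their boundary circles are regarded as punctures. Hence a finite index subgroup of $\ker\psi$ consists of multitwists. By Lemma~\ref{twists}, $\ker\psi$ is infinite cyclic and contains $\langle\beta\rangle$ with finite index. In particular it is central. Since $\cd\psi(\I_\sigma)\leq 3j-2$, the Hochschild--Serre spectral sequence gives a natural isomorphism
\[ H_{3j-1}(\I_\sigma)\cong H_{3j-2}(\psi(\I_\sigma))\otimes H_1(\ker\psi). \]

Mapping the first factor to $H_{3j-2}(\I(S_{j+1}))$ and applying Theorem~\ref{orientable}, we obtain the injectivity. We also obtain the last statement when $j\geq2$. When $j=1$, the subsurfaces $S_1^1\subset R$ give infinitely many splittings of $H_1(S_2,\Z)$, and the last statement follows from Mess's theorem.
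\end{proof}

\begin{cor}\label{even}
If $m=0$, then $H_k(\I)$ is infinite dimensional.
\end{cor}

\begin{proof}
Here $g$ is even. Choose a characteristic curve $a$, put $x=a^*$, and let $\sigma$ be the corresponding vertex. We have $j=g/2-1$, so Lemma~\ref{star} applies by Lemma~\ref{excess}. The injection in that lemma factors through $H_k(\I)$, and its source is infinite dimensional by Lemma~\ref{bead}.
\end{proof}

\subsection{Description of the toy model}

From now on $m\geq1$. Let $K$ be the Klein bottle obtained from $\R^2$ by the identifications
\[ (\xi,t)\sim(\xi+1,-t)\sim(\xi,t+1). \]
Choose $0<t_1<\dots<t_m<1/2$, and blow up each point $(0,t_i)$ to a one-sided circle $\mu_i$. The result is a surface $N'\cong N_{m+2}$. The complement of the $\mu_i$ is connected and nonorientable, so their classes in $H_1(N')$ are independent. We take $x$ to be the class of $d\xi$.

Choose a smooth partition of unity $\rho_1,\dots,\rho_m$ on $\R/\Z$ by even functions, with the following properties: $\rho_i=1$ near $t_i$; only $\rho_i$ and $\rho_{i+1}$ are nonzero on $[t_i,t_{i+1}]$; $\rho_1=1$ on $[0,t_1]$; and $\rho_m=1$ on $[t_m,1/2]$. For $s\in\R^m$, the formula
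\[ f_s(\xi,t)=\xi+\sum_i s_i\rho_i(t) \]
defines a fibration $K\to\R/\Z$ which places the $i$th crosscap at height $s_i$.

Take one fiber over each arc of $\R/\Z-\{s_1,\dots,s_m\}$, and weight it by the length of that arc. This is a weighted chain $c(s)$ in $N'$. It depends only on the image of $s$ in
\[ \A_0=\R^m/\R(1,\dots,1). \]
The hyperplanes $s_i-s_l\in\Z$ triangulate $\A_0$, and $c$ maps each simplex isomorphically onto the simplex of a chain. We call $\A_0$ the \emph{toy model}, and we call its $(m-1)$-simplices \emph{chambers}. The chain of a chamber has $m$ pieces, each a projective plane with two holes. Its excess is 0, by Lemma~\ref{labels}.

For $i<m$, adding 2 to each of $s_1,\dots,s_i$ changes $c(s)$ by the Dehn twist about a circle $t=\text{const}$ between $t_i$ and $t_{i+1}$. These circles are disjoint and separating. So $c$ is equivariant for a homomorphism
\[ \Lambda=(2\Z)^m/2\Z(1,\dots,1)\to\I(N'). \]
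The group $\Lambda\cong\Z^{m-1}$ acts freely on the cells of $\A_0$.

We now compute the labels. For $u\in\R$ with no $u-s_i$ an integer, let $a(u)$ be the image of the line $f_s=u$, oriented by increasing $t$. Then $a(u+1)$ is $a(u)$ with the opposite orientation. With a suitable fixed orientation of $\mu_i$, the class $[a(u)]$ increases by $2[\mu_i]$ when $u-s_i$ passes upward through an even integer, and it decreases by $2[\mu_i]$ at an odd integer. Comparing $a(u)$ with $a(u+1)$ gives
\begin{equation}\label{formula}
[a(u)]=\sum_{i=1}^m(-1)^{\lfloor u-s_i\rfloor}[\mu_i].
\end{equation}

\begin{lem}\label{chambers}
A chamber is determined modulo $\Lambda$ by the cyclic order in which the crosscaps occur in its chain, together with the class $\pm[a]$ of the curve just after $\mu_1$.
\end{lem}

\begin{proof}
Normalize so that $s_1=0$, and take $u>0$ small. The coefficient of $[\mu_1]$ in \eqref{formula} is $+1$, which fixes the sign. The other coefficients give the parities of the $\lfloor s_i\rfloor$. The cyclic order gives the order of the fractional parts of the $s_i$.
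\end{proof}

\subsection{Adding handles}

We next define a group $G$ mapping to $\I$, and an acyclic $G$-complex $\A$ mapping equivariantly to $\B$. If $j=0$, then $N=N'$, and we take $G=\Lambda$ and $\A=\A_0$.

Suppose that $j\geq 1$. Remove an open disk from $N'$ to obtain $N^\circ$, and write $N=N^\circ\cup S_j^1$. Then $H_1(N,\Z)=H_1(N',\Z)\oplus H_1(S_j,\Z)$, and we extend $x$ by zero on the second summand. Fix an orientation of $S_j^1$.

Let $\tilde\Lambda$ be the pullback of $\Lambda$ to the mapping class group of $N^\circ$ relative to its boundary. Let $G$ be the quotient of $\tilde\Lambda\times\I(S_j^1)$ in which the two boundary twists are identified. Extension by the identity gives a homomorphism $G\to\I$. If $\Sigma$ is the orientation cover of $N'$, the Birman exact sequence gives
\[ 1\to\I(S_j^1)\to G\to\Pi\to1,\qquad 1\to\pi_1(\Sigma)\to\Pi\to\Lambda\to1. \]
The group $\Pi$ preserves the orientation of $\Sigma$, so it has dimension $m+1$ and $H_{m+1}(\Pi)=\Q$. It acts trivially on the homology of $\I(S_j^1)$. Therefore
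\[ H_k(G)\cong H_{m+1}(\Pi)\otimes H_{3j-2}(\I(S_j^1))\neq0. \]

Let $\A$ be the space of pairs $(s,w)$, where $s\in\A_0$ and $w$ is a weighted chain in $N^\circ$ that becomes $c(s)$ when the disk is filled in. The group $G$ acts on $\A$, and $(s,w)\mapsto w$ is an equivariant map $\A\to\B$.

To describe the cells of $\A$, fix a cell $\delta$ of $\A_0$. Let $T_\delta$ be the tree dual to the preimage of its chain in the universal cover of $N'$. A chain in $N^\circ$ lying over this one is specified by the position of the disk in the universal cover. The disk either lies in a complementary region, which is a vertex of $T_\delta$, or lies between two parallel copies of a curve, which is an edge of $T_\delta$. (This is the usual description of the fibers of the map forgetting a puncture \cite{kls}; orientability plays no role in it.)

A vertex of $T_\delta$ gives a cell of $\A$ of dimension $\dim\delta$. An edge gives a cell of dimension $\dim\delta+1$, since the weight of the doubled curve is split in two. Each cell maps isomorphically onto a cell of $\B$. If we filter the cellular chain complex of $\A$ by $\dim\delta$, the graded pieces are sums of chain complexes of trees. So $\A$ has the homology of $\A_0$, and it is acyclic.

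Let $p=\dim\A$. Thus $p=m-1$ if $j=0$, and $p=m$ if $j\geq1$.

\begin{lem}\label{orbits}
Distinct $G$-orbits of $p$-cells of $\A$ map to distinct $\I$-orbits of cells of $\B$.
\end{lem}

\begin{proof}
Suppose that $f\in\I$ takes the chain of one $p$-cell to the chain of another. In each chain, the piece holding the $i$th crosscap contains a one-sided circle in the mod 2 class of $\mu_i$. Two such circles must intersect. So $f$ takes the $i$th crosscap piece of the first chain to the $i$th crosscap piece of the second. It also preserves co-orientations and labels. By Lemma~\ref{chambers}, we may apply an element of $G$ and assume that both cells lie over the same chamber $\delta$. This finishes the case $j=0$.

For $j\geq1$, the cells are edges of $T_\delta$. The $\pi_1(\Sigma)$-orbits of edges correspond to the lifts to $\Sigma$ of the curves of the chain of $\delta$. As these curves are co-oriented, such a lift is the same thing as a curve with an orientation. In terms of the chain in $N$, the curve is the one that is doubled. The orientation is the one it receives as the incoming boundary of the orientable piece $R$, where $R$ is oriented to agree with $S_j^1$.

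The two cells double the same curve, because $f$ preserves the cyclic order of the pieces. The complement of $R$ is connected and nonorientable, so $H_1(R)\to H_1(N)$ is injective. Now $f$ fixes the classes in $H_1(S_j^1)$, and these include a pair with nonzero intersection number. Hence $f$ respects the orientations of the two orientable pieces. Their incoming boundaries thus have the same homology class. This class is nonzero by \eqref{formula}, so the two orientations of the doubled curve agree.
\end{proof}

\subsection{Independence in homology}

Choose a nonzero class in $H_k(G)$, and let $z$ be its image in $H_k(\I)$. When $j=0$, this is the class of a $(g-3)$-torus.

\begin{prop}\label{nonzero}
There is a cell $\sigma$ in the image of $\A$ with $\pi_\sigma(z)\neq0$.
\end{prop}

\begin{proof}
If $j=0$, the cell stabilizers in $G$ are trivial. If $j\geq1$, a cell stabilizer has trivial image in $\Lambda$. So it is an extension with kernel $\I(S_j^1)$, whose quotient is the stabilizer in $\pi_1(\Sigma)$ of a vertex or edge of some $T_\delta$. That quotient is free. In both cases all cell stabilizers have dimension at most $k-p$. Hence $H_k^G(\A^{(p-1)})=0$, and the map
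\[ H_k(G)=H_k^G(\A)\to H_k^G(\A,\A^{(p-1)})=\bigoplus_\tau H_{k-p}(G_\tau) \]
is injective. The sum runs over the $G$-orbits of $p$-cells.

Choose $\tau$ for which our class has a nonzero component $z_\tau$, and let $\sigma$ be the image of $\tau$ in $\B$. By Lemma~\ref{orbits}, the only cells of $\A$ that map into $U_\sigma$ are the translates of $\tau$. So $\pi_\sigma(z)$ is the image of $z_\tau$ under
\[ H_{k-p}(G_\tau)\to H_{k-p}(\I_\sigma)\to H_k^\I(\B,\B-U_\sigma). \]
We check that both maps are injective.

If $j=0$, then $\I_\sigma$ preserves each piece, as in Lemma~\ref{orbits}, and so it fixes $\sigma$ pointwise. The first map is then an isomorphism of $H_0$. If $j\geq1$, the stabilizer of an edge of $T_\delta$ is generated by pushing the disk along the doubled curve. Thus $G_\tau=\langle\beta\rangle\times\I(S_j^1)$, and Lemma~\ref{bead} applies.

For the second map, let $\sigma'$ be a cell containing $\sigma$. No curve can be added inside a projective plane with two holes. So $\sigma'=\sigma$ if $j=0$, and then $\ep(M_{\sigma'})=0$. If $j\geq1$, all new curves of $M_{\sigma'}$ lie in the sleeve $R$. Deleting $R$ leaves the chain of a chamber, and Lemma~\ref{delete} gives $\ep(M_{\sigma'})\leq j$. In either case Lemma~\ref{star} applies.
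\end{proof}

Together with Corollary~\ref{even}, the next result completes the proof of the main theorem.

\begin{thm}
Let $g\geq4$ and $m\geq1$. There is an element $\gamma\in\Mod(N)$ such that the classes $\gamma^nz$, for $n\in\Z$, are linearly independent in $H_k(\I)$.
\end{thm}

\begin{proof}
By \eqref{formula}, the homology class of every curve occurring in the image of $\A$ belongs to the finite set
\[ L=\{\pm[\mu_1]\pm\dots\pm[\mu_m]\}. \]
Let $\sigma$ be as in Proposition~\ref{nonzero}, and let $v\in L$ be the class of one of its curves. Every cell of $U_\sigma$ has a curve of class $\pm v$ in its support.

The kernel of $x$ on $H_1(N)$ has dimension $g-2\geq2$. So we can choose $u\in H_1(N,\Z)$, rationally independent of $v$, with $x(u)=0$. Choose $\phi\in H^1(N,\Z)$ with $\phi(u)=0$ and $\phi(v)\neq0$. The automorphism
\[ y\mapsto y+2\phi(y)u \]
is the identity mod 2, and so it is induced by some $\gamma\in\Mod(N)$ \cite{mp,gp}. This element fixes $x$, and hence acts on $\B$. After replacing $\gamma$ by a power, we have $\gamma^nv\notin L$ for all $n\neq0$.

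For $n\neq0$, the translate by $\gamma^n$ of the image of $\A$ therefore misses $U_\sigma$. Thus $\pi_\sigma(\gamma^nz)=0$ for $n\neq 0$, while $\pi_\sigma(z)\neq0$. Applying $\pi_\sigma\circ\gamma^{-n}$ to a linear relation among the translates of $z$ shows that the coefficient of $\gamma^nz$ is zero.
\end{proof}

\end{document}
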